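# Tournament codes of quasipolynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tournament code is a set of words over $\{0,1,*\}$ in which, for any two distinct words, exactly one of the pairs $(0,1)$ and $(1,0)$ occurs in some coordinate. The largest size $t(k)$ of such a code of length $k$ arises in the theory of comma-free codes. Bounds from the 1980s place $t(k)$ between $(1-o(1))k^{3/2}$ and $k^{O(\log k)}$, and leave open whether it is bounded by a polynomial. We show that it is not:
$$t(k)\ge k^{(1/4-o(1))\log_2 k/\log_2\log_2 k}.$$
Thus the classical upper bound is sharp up to a factor $O(\log\log k)$ in the exponent. The proof uses a product that resembles the constructions of Fujiwara and Tonchev for difference systems of sets.

## 1. Introduction

All logarithms are to base 2, and $[n]=\{1,\dots,n\}$.

A set $C\subseteq\{0,1,*\}^k$ is a **tournament code** if, for all distinct $x,y\in C$, exactly one of the following holds:

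1. $(x_i,y_i)=(0,1)$ for some $i$;
2. $(x_i,y_i)=(1,0)$ for some $i$.

Let $t(k)$ be the largest size of such a code.

### 1.1 Previous results

The problem comes from synchronization. Golomb, Gordon and Welch [5] bounded the size of a comma-free code by the number of aperiodic necklaces. Eastman [3] showed that this bound is attained for every odd word length. For even word length $2k$, Tang, Golomb and Graham [11], refining an argument of Jiggs, showed that it is not attained when the alphabet has more than $t(k)+k$ letters. The problem of estimating $t(k)$ is surveyed by van Lint [8] and Levenshtein [7].

To my knowledge, the best previous bounds on its growth are
$$(1-o(1))\,k^{3/2}\ \le\ t(k)\ \le\ k^{O(\log k)}.$$
The lower bound is due to Collins, Shor and Stembridge [2]. The upper bound is from [11]; see also [8].

### 1.2 New results

**Theorem 1.** As $k\to\infty$,
$$\log t(k)\ \ge\ \Big(\frac14-o(1)\Big)\frac{(\log k)^2}{\log\log k}.$$

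In particular, $t(k)$ grows faster than every polynomial. So the criterion of [11] cannot give a polynomial threshold on the alphabet size. Together with the upper bound, Theorem 1 gives
$$t(k)=2^{(\log k)^{2-o(1)}}.$$

We also give a completely explicit construction, which loses only a constant factor in the exponent.

**Theorem 2.** Let $p$ be a prime and $q=p^h$. Let $r\ge1$ satisfy $h\binom r2\le q$. There is an explicit tournament code with
$$\text{length at most } r(pq^2)^r\qquad\text{and size } q^{r(r+1)/2}.$$
If $p$ is odd, the associated tournament can be taken to be a Cayley tournament on an elementary abelian $p$-group.

For example, $p=2$, $q=256$ and $r=8$ give $t(2^{139})\ge 2^{288}$.

Theorem 1 has a matrix formulation. A *tournament matrix* is a 0/1 matrix $M$ with $M+M^{\mathsf T}=J-I$. Its *Boolean rank* is the least number of all-one submatrices that cover its ones. Let $\beta(N)$ be the least Boolean rank of an $N\times N$ tournament matrix.

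**Corollary 3.** As $N\to\infty$,
$$(1-o(1))\sqrt{2\log N}\ \le\ \log\beta(N)\ \le\ (1+o(1))\sqrt{2\log N\,\log\log N}.$$

The upper bound is the new part. It improves $\beta(N)=O(N^{2/3})$, which follows from [2], to $\beta(N)=N^{o(1)}$. In contrast, a *partition* of the ones needs at least $N-1$ submatrices, by the Graham–Pollak theorem [6].

### 1.3 The method and related work

Fujiwara and Tonchev [4] lower the redundancy rate of difference systems of sets by taking products. They analyse a product by sorting the differences in each factor into zero, *inner* (within a block) and *outer* (between blocks). In their second construction, one factor is a frequency hopping sequence, that is, a partition in which each nonzero difference is rarely inner.

Our construction is also a product, and it lowers the ratio of length to size in a tournament code. The ordinary lexicographic product on $X\times Y$ consults the second factor only when the first components are equal. Checking that equality costs a factor $|X|$ in length, so the ratio does not improve.

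Instead, we equip $X$ with one partition for each coordinate of $Y$. We consult the second factor whenever the second components differ at some coordinate $j$ and the first components form an inner pair of the $j$-th partition. This condition is much cheaper to check than equality. The remaining pairs are also cheap to handle, because two distinct elements of $X$ form an inner pair in only a few of the partitions.

The form of this condition owes an idea to the EAH function of Balodis, Ben-David, Göös, Jain and Kothari [1]. There, too, a short certificate rules out almost all potential witnesses, and the few exceptions are checked one bit at a time.

The results of [1], and their optimal form due to Pabbaraju [9], concern biclique partitions of graphs with large chromatic number. Here the graph must be complete and every pair must be covered in one direction only. The ordered biclique partitions of $K_N$ of Shigeta and Amano [10], which have size $N^{1/2+o(1)}$, allow a pair to be covered in both directions.

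All proofs below are self-contained.

## 2. Codes as rectangle covers

A *rectangle* in $V\times V$ is a set $A\times B$ with $A,B\subseteq V$. We write the empty rectangle as $\emptyset\times\emptyset$. For a tournament $T$ on $V$, let $\kappa(T)$ be the least number of rectangles whose union is exactly the arc set $\{(x,y):x\to y\}$. This is the Boolean rank of the adjacency matrix of $T$.

**Lemma 4.** $t(k)$ is the largest number of vertices of a tournament $T$ with $\kappa(T)\le k$.

*Proof.* Given a tournament code, put $x\to y$ if $(x_i,y_i)=(0,1)$ for some $i$. This defines a tournament. Its arc set is the union of the $k$ rectangles $\{x:x_i=0\}\times\{y:y_i=1\}$.

Conversely, suppose the arc set of $T$ is $\bigcup_{i=1}^k A_i\times B_i$. There are no loops, so $A_i\cap B_i=\emptyset$. Give each vertex the word whose $i$-th symbol is $0$ on $A_i$, $1$ on $B_i$, and $*$ elsewhere. The words of $x$ and $y$ show the pair $(0,1)$ in some coordinate if and only if $x\to y$. Hence the words are distinct and form a tournament code. ∎

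In particular, $t$ is nondecreasing and $t(0)=1$.

## 3. The product construction

**Theorem 5.** Let $\Sigma$ and $\Gamma$ be alphabets of sizes $q$ and $s$. Let $X\subseteq\Sigma^n$ be a set of words, any two of which agree in at most $\lambda$ positions. Let $S$ be a tournament on $X$, and let $T$ be a tournament on a set $Y\subseteq\Gamma^n$. Then there is a tournament $S\star T$ on $X\times Y$ with
$$\kappa(S\star T)\ \le\ nqs\,\kappa(T)+\binom{|X|}{2}s^{\lambda}.$$
If $\Sigma$ and $\Gamma$ are abelian groups, $X$ and $Y$ are subgroups, and $S$ and $T$ are translation invariant, then $S\star T$ is translation invariant.

*Proof.* Call two distinct vertices $(f,u)$ and $(g,v)$ **linked** if
$$f_j=g_j\quad\text{and}\quad u_j\ne v_j\qquad\text{for some } j\in[n].$$
This relation is symmetric. Orient the pairs as follows.

- If the pair is linked, then $u\ne v$. Put $(f,u)\to(g,v)$ if and only if $u\to v$ in $T$.
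- If the pair is not linked, then $f\ne g$. Indeed, if $f=g$ then $u\neq v$, and any position where $u$ and $v$ differ links the pair. Put $(f,u)\to(g,v)$ if and only if $f\to g$ in $S$.

This defines a tournament.

*Linked arcs.* Fix a cover of the arcs of $T$ by $\kappa(T)$ rectangles. For each rectangle $A\times B$ of this cover and each $(j,\sigma,\gamma)\in[n]\times\Sigma\times\Gamma$, take the rectangle
$$\{(f,u): f_j=\sigma,\ u_j=\gamma,\ u\in A\}\ \times\ \{(g,v): g_j=\sigma,\ v_j\ne\gamma,\ v\in B\}.$$
Every pair in it is linked and has $u\to v$, so it is an arc. Every linked arc lies in one of these $nqs\,\kappa(T)$ rectangles.

*Unlinked arcs.* For an arc $f\to g$ of $S$, let $I=\{j:f_j=g_j\}$, so that $|I|\le\lambda$. The vertices $(f,u)$ and $(g,v)$ are unlinked exactly when $u|_I=v|_I$. For each $w\in\Gamma^I$, take the rectangle
$$\{(f,u):u\in Y,\ u|_I=w\}\ \times\ \{(g,v):v\in Y,\ v|_I=w\}.$$
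Every pair in it is an unlinked arc, and every unlinked arc lies in such a rectangle. There are at most $\binom{|X|}2s^\lambda$ of these rectangles.

In the group case, whether a pair is linked depends only on $(f-g,\,u-v)$. This gives the last assertion. ∎

The cyclic shifts of a frequency hopping sequence with off-peak autocorrelation at most $\lambda$ form a valid choice of $X$. This is the ingredient used in [4]. We need many more words than positions, so we use Reed–Solomon codes instead.

**Proof of Theorem 2.** The hypothesis implies $r\le q$. For $1\le m\le r$, let $X_m\subseteq\mathbb F_q^{\,q}$ consist of the value tables of the polynomials over $\mathbb F_q$ of degree less than $m$. Then $|X_m|=q^m$, and distinct words agree in at most $m-1$ positions.

Choose any tournament $S_m$ on $X_m$. If $p$ is odd, choose it translation invariant, by selecting one element from each pair $\{d,-d\}$ of nonzero differences.

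Let $T_0$ be the one-vertex tournament on the zero vector space. Suppose that $T_{m-1}$ has been defined on an $\mathbb F_p$-vector space of dimension $h\binom m2$. This dimension is at most $q$, so we may embed the space linearly in $\mathbb F_p^{\,q}$. Put $T_m=S_m\star T_{m-1}$. Its vertex set has dimension
$$hm+h\binom m2=h\binom{m+1}2.$$

Write $Q=pq^2$. Theorem 5, with $n=q$, $s=p$ and $\lambda=m-1$, gives
$$\kappa(T_m)\le Q\,\kappa(T_{m-1})+q^{2m}p^{m-1}\le Q\,\kappa(T_{m-1})+Q^m.$$
Since $\kappa(T_0)=0$, induction gives $\kappa(T_r)\le rQ^r$. The tournament $T_r$ has $q^{r(r+1)/2}$ vertices, and it is translation invariant when $p$ is odd. Lemma 4 completes the proof. ∎

This already rules out a polynomial bound. For $p=2$, fixed $r$ and $h\to\infty$, we obtain codes of length $k$ and size $k^{(r+1)/4-o(1)}$. Taking $r=\lfloor\sqrt{2q/h}\rfloor$ instead gives an explicit sequence of codes of size $k^{(1/16-o(1))\log k/\log\log k}$.

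## 4. Proof of Theorem 1

Iterating Theorem 5 pays for the choice of the position $j$ at every step. We now take the product of all the factors at once, so that this choice is paid for only once. We also replace Reed–Solomon codes by codes over a smaller alphabet.

Let $c$ be a large integer, and put
$$n=c^2,\qquad \lambda=\Big\lceil \frac{c}{\log\log c}\Big\rceil,\qquad h=\big\lceil\log\big(3c(\log c)^2\big)\big\rceil,\qquad q=2^h.$$
Thus $\lambda=o(c)$ and $h=(1+o(1))\log c$.

### 4.1 Two standard lemmas

The first lemma is an instance of the Gilbert bound.

**Lemma 6.** There are maps $F_1,\dots,F_n:\{0,1\}^c\to[q]$ such that, for all $a\ne b$, fewer than $\lambda$ indices $j$ satisfy $F_j(a)=F_j(b)$.

*Proof.* A word in $[q]^n$ agrees in at least $\lambda$ positions with at most $\binom n\lambda q^{n-\lambda}$ words, itself included. Greedy selection therefore gives a set of words, pairwise agreeing in fewer than $\lambda$ positions, of size at least
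$$\frac{q^\lambda}{\binom n\lambda}\ \ge\ \Big(\frac{q\lambda}{en}\Big)^{\lambda}\ \ge\ \Big(\frac{(\log c)^2}{\log\log c}\Big)^{\lambda}\ \ge\ (\log c)^\lambda\ \ge\ 2^c.$$
Index $2^c$ of these words by $\{0,1\}^c$, and let $F_j(a)$ be the $j$-th symbol of the word indexed by $a$. ∎

The second lemma is the usual random cover for simultaneous inequalities.

**Lemma 7.** Let $|V|\le2^n$, and let $\psi_1,\dots,\psi_d$ be functions on $V$, where $0\le d\le\lambda$. Then
$$D=\{(x,y)\in V\times V:\ \psi_j(x)\ne\psi_j(y)\text{ for all } j\in[d]\}$$
is a union of at most $2n\,4^\lambda$ rectangles.

*Proof.* For each $j$, colour each value of $\psi_j$ red or blue uniformly at random, with all choices independent. Let $A$ be the set of $x$ for which every $\psi_j(x)$ is red. Let $B$ be the set of $y$ for which every $\psi_j(y)$ is blue. Then $A\times B\subseteq D$, and each pair of $D$ lies in $A\times B$ with probability $4^{-d}\ge4^{-\lambda}$.

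Take $2n\,4^\lambda$ independent such rectangles. The expected number of uncovered pairs of $D$ is at most $2^{2n}e^{-2n}<1$, so some choice covers $D$. ∎

### 4.2 The tournament

Put
$$r=\lfloor c/h\rfloor,\qquad L_i=\Big\lfloor\frac{c-(i-1)h}{2}\Big\rfloor\quad(1\le i\le r),\qquad L=\sum_{i=1}^rL_i .$$
These lengths are chosen so that
$$4^{L_i}q^{\,i-1}\le2^c\qquad\text{for every } i. \tag{1}$$
We have $L\le rc\le n$. Since $h(r-1)\le c$, we also have
$$L\ \ge\ \frac{rc}{2}-\frac{hr(r-1)}4-r\ \ge\ r\Big(\frac c4-1\Big)\ \ge\ \frac{c^2}{4h}-c. \tag{2}$$

Choose disjoint sets $P_1,\dots,P_r\subseteq[n]$ with $|P_i|=L_i$, and call them *layers*. Let $P$ be their union and let $V=\{0,1\}^P$, so that $|V|=2^L\le 2^n$. For $x\in V$, write $x^i$ for its restriction to $P_i$. We regard $x^i$ as an element of $\{0,1\}^c$ by padding it with zeros.

For a position $j\in P_i$, define
$$\varphi_j(x)=\big(F_j(x^1),\dots,F_j(x^{i-1})\big)\in[q]^{i-1}.$$
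For $i=1$ this is the empty tuple. Call $j$ **active** for the pair $x,y$ if
$$x_j\ne y_j\quad\text{and}\quad\varphi_j(x)=\varphi_j(y).$$
This condition is symmetric in $x$ and $y$.

Every pair $x\ne y$ has an active position: take the first layer in which they differ, and any position in that layer at which they differ. Let $\ell(x,y)$ be the **largest** $i$ such that $P_i$ contains an active position. Then $\ell(x,y)=\ell(y,x)$, and $x^\ell\ne y^\ell$ for $\ell=\ell(x,y)$. Hence the rule
$$x\to y\iff x^{\ell}\text{ precedes }y^{\ell}\text{ lexicographically, where }\ell=\ell(x,y),$$
defines a tournament $T$ on $V$.

### 4.3 Covering the arcs

**Proposition 8.** $\kappa(T)\le 2n^2\,12^\lambda\,2^c$.

*Proof.* Let $x\to y$ be an arc, and let $i=\ell(x,y)$. Assign to this arc a *description* consisting of the following data.

1. An active position $j\in P_i$. This also determines $i$.
2. The two distinct words $a=x^i$ and $b=y^i$.
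3. The common value $\sigma=\varphi_j(x)=\varphi_j(y)\in[q]^{i-1}$.
4. A label $\tau(m)\in\{0,1,\bot\}$ for each position $m$ in the set
$$E=\{m\in P_{i+1}\cup\dots\cup P_r:\ F_m(a)=F_m(b)\}.$$
If $x_m=y_m$, the label is this common bit. Otherwise the label is $\bot$.

The set $E$ is determined by $i$, $a$ and $b$, and $|E|<\lambda$ by Lemma 6. By (1), the number of descriptions is at most
$$\sum_{i=1}^r L_i\,4^{L_i}q^{\,i-1}\,3^\lambda\ \le\ n\,2^c\,3^\lambda. \tag{3}$$

Fix a description that arises from an arc. Let $R$ be the set of all $(u,v)\in V\times V$ such that

- **(a)** $u^i=a$ and $v^i=b$;
- **(b)** $\varphi_j(u)=\sigma$ and $\varphi_j(v)=\sigma$;
- **(c)** $u_m=\tau(m)$ and $v_m=\tau(m)$ for every $m\in E$ with $\tau(m)\in\{0,1\}$;
- **(d)** $\varphi_m(u)\ne\varphi_m(v)$ for every $m\in E$ with $\tau(m)=\bot$.

We verify three properties of $R$.

*$R$ contains every arc $(x,y)$ with this description.* Conditions (a), (b) and (c) hold by definition. If $\tau(m)=\bot$, then $x_m\ne y_m$. The position $m$ is not active, because it lies in a layer after $\ell(x,y)$. Hence $\varphi_m(x)\ne\varphi_m(y)$, which is (d).

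*Every pair $(u,v)\in R$ is an arc.* The words $a$ and $b$ differ at position $j$, so $j$ is active for $u,v$ by (a) and (b). Now let $m$ be any position in a layer after $P_i$.

- If $m\notin E$, then $F_m(u^i)\ne F_m(v^i)$. These are the $i$-th components of $\varphi_m(u)$ and $\varphi_m(v)$, so $m$ is not active.
- If $m\in E$, then $m$ is not active by (c) or (d).

Thus $\ell(u,v)=i$. The description came from an arc, so $a$ precedes $b$. Therefore $u\to v$.

*$R$ is a union of at most $2n\,4^\lambda$ rectangles.* Conditions (a), (b) and (c) constrain $u$ and $v$ separately, so they define one rectangle. By Lemma 7, condition (d) defines a union of at most $2n\,4^\lambda$ rectangles. An intersection of two rectangles is a rectangle.

The first two properties show that the arc set of $T$ is exactly the union of the sets $R$. Multiplying (3) by $2n\,4^\lambda$ gives the stated bound. ∎

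### 4.4 Conclusion of the proof

Write $K(c)=2n^2\,12^\lambda\,2^c$. Then $\log K(c)=(1+o(1))c$. By Lemma 4, Proposition 8 and (2),
$$\log t(K(c))\ \ge\ \frac{c^2}{4h}-c\ =\ \Big(\frac14-o(1)\Big)\frac{c^2}{\log c}. \tag{4}$$
Given a large $k$, let $c$ be the largest integer with $K(c)\le k$. Then $K(c)\le k<K(c+1)$, so $c=(1+o(1))\log k$. Since $t$ is nondecreasing, (4) proves Theorem 1. ∎

## 5. The upper bound and Corollary 3

For completeness we include a proof of the known quasipolynomial upper bound (see [8, 11]).

**Proposition 9.** $\log t(k)\le(\tfrac12+o(1))(\log k)^2$.

*Proof.* Let $k\ge 1$, and let $T$ be a tournament with $t(k)$ vertices and arc set $\bigcup_{i=1}^kA_i\times B_i$. Recall that $A_i\cap B_i=\emptyset$.

For $i\ne j$, the sets $A_i\cap B_j$ and $A_j\cap B_i$ cannot both be nonempty. A vertex $x$ of the first and a vertex $y$ of the second would satisfy both $x\to y$ and $y\to x$. So at most $\binom k2$ ordered pairs $(i,j)$ have $A_i\cap B_j\ne\emptyset$. Hence some $A_i$ meets at most $\lfloor(k-1)/2\rfloor$ of the sets $B_j$.

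The arcs inside this $A_i$ are covered by at most $\lfloor(k-1)/2\rfloor$ rectangles. The arcs inside its complement are covered without the $i$-th rectangle. Therefore
$$t(k)\le t(k-1)+t\big(\lfloor(k-1)/2\rfloor\big).$$
Iterating and using monotonicity gives $t(k)\le(k+1)\,t(\lfloor(k-1)/2\rfloor)$. By induction, $t(2^m-1)\le2^{m(m+1)/2}$. Now take $m=\lceil\log(k+1)\rceil$. ∎

**Proof of Corollary 3.** Passing to a subtournament does not increase $\kappa$. So, by Lemma 4, $\beta(N)$ is the least $k$ with $t(k)\ge N$. The lower bound now follows from Proposition 9.

For the upper bound, fix $\varepsilon>0$ and put
$$c=\Big\lceil(1+\varepsilon)\sqrt{2\log N\,\log\log N}\,\Big\rceil.$$
Then $\log c=(\frac12+o(1))\log\log N$. The right side of (4) is therefore $((1+\varepsilon)^2-o(1))\log N$, which exceeds $\log N$ for large $N$. Hence $\log\beta(N)\le\log K(c)=(1+o(1))c$. Since $\varepsilon$ is arbitrary, the result follows. ∎

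## 6. What remains open

We have shown that
$$\Big(\frac14-o(1)\Big)\frac{(\log k)^2}{\log\log k}\ \le\ \log t(k)\ \le\ \Big(\frac12+o(1)\Big)(\log k)^2 .$$
This settles the question of polynomial growth, and it gives $\log\log t(k)\sim2\log\log k$. It does not determine $\log t(k)$ up to a constant factor. I do not know whether the factor $\log\log k$ can be removed from the lower bound.
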